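\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[Weighted TQFT in complex cobordism]{A weighted topological quantum field theory in complex cobordism for Quot and hyperquot schemes on curves}
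\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goller showed that the numbers of points of finite Schubert intersections on Quot schemes of very general bundles on curves form a weighted topological quantum field theory (TQFT). We extend this to all dimensions: the complex cobordism classes of the resolved intersections form a weighted TQFT over the integral Lazard ring. The result holds for flags of subsheaves of any length, in any characteristic, and for all very stable bundles, which are exactly the bundles for which all of these schemes are smooth of the expected dimension. The theory specializes to Goller's TQFT and to the $K$-theoretic TQFT of Sinha and Zhang. We give generators and relations for its Frobenius algebra and a formula for all Chern numbers of these Quot schemes.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $C$ is a smooth connected projective curve of genus $g$ over an algebraically closed field, and $V$ is a vector bundle on $C$ of rank $n$ and degree $d$. Fix ranks $0=r_0<r_1<\dots<r_k<r_{k+1}=n$, and let $X$ be the corresponding partial flag variety. For $e\in\ZZ^k$, the hyperquot scheme $Q_{e,V}$ parametrizes chains of subsheaves
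\[
E_1\subset\dots\subset E_k\subset E_{k+1}=V,\qquad \operatorname{rk}E_i=r_i,\quad \deg E_i=-e_i .
\]
For $k=1$ this is Grothendieck's Quot scheme, and we write $r=r_1$ and $s=n-r$.

The Schubert cells of $X$ are indexed by the set $W$ of chains
\[
w=\big(I_1\subset\dots\subset I_k\subset I_{k+1}=\{1,\dots,n\}\big),\qquad |I_i|=r_i .
\]
Put $w_{i,j}=|I_i\cap\{1,\dots,j\}|$. Relative to a complete flag $V_\bullet$, the cell of $w$ is defined by $\dim(E_i\cap V_j)=w_{i,j}$. We write $|w|$ for its codimension.

A \emph{flagged bundle} is a bundle $V$ with complete flags $V_\bullet$ in its fibers at distinct points $p_1,\dots,p_m$, where $m\ge0$. A \emph{$w$-structure} on a chain at one of these points $p$ is a collection of filtrations
\[
0=D_{i,0}\subset D_{i,1}\subset\dots\subset D_{i,n}=E_i(p),\qquad \dim D_{i,j}=w_{i,j},\qquad D_{k+1,j}=V_j,
\]
respected by the maps $E_i(p)\to E_{i+1}(p)$. For $k=1$ this is the Kempf--Laksov resolution of a Schubert condition. Given $\underline w=(w_1,\dots,w_m)$, let $Y_{e,V}(\underline w)$ be the projective scheme of chains with a $w_l$-structure at each $p_l$. It equals $Q_{e,V}$ when $m=0$, and its expected dimension is
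\begin{equation}\label{eq:dim}
r_kd+\sum_{i=1}^k(r_{i+1}-r_{i-1})e_i-(g-1)\dim X-\sum_{l=1}^m|w_l| .
\end{equation}

\subsection{First motivation}

Let $k=1$ and work over $\CC$. Holla counted the points of the finite Quot schemes of a general bundle (\cite{Hol04}). Goller explained this count by proving that the intersection numbers of Schubert classes on $\bigsqcup_eQ_{e,V}$, for $V$ very general, are the coefficients of a TQFT weighted by $d$ (\cite{Gol17}). His theory contains the quantum cohomology of the Grassmannian, as well as Witten's TQFT in the form given by Marian and Oprea (\cite{MO10}). For given Schubert conditions it sees at most one value of $e$, since intersections of positive dimension count as zero. We would like gluing laws that keep these varieties.

\subsection{Second motivation}

One such law is known. Sinha and Zhang proved that virtual holomorphic Euler characteristics on Quot schemes of trivial bundles form a TQFT, namely the quantum $K$-theory of the Grassmannian, and they computed these invariants (\cite{SZ24a}, \cite{SZ24b}). For chains of any length, Ontani, Sinha and Xu computed the virtual cohomological intersection numbers and asked for a $K$-theoretic analog (\cite{OSX25}).

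The number of points (taken to be zero in positive dimension) and the holomorphic Euler characteristic are both \emph{genera}, that is, ring homomorphisms from the complex cobordism ring $\LL$. So are the signature, the $\chi_y$-genus and the elliptic genera. This suggests looking for gluing laws in $\LL$ itself.

\subsection{Synthesis: a weighted TQFT in cobordism}

A \emph{Higgs field} on a flagged bundle is a map $\psi\colon V\to V\otimes K_C(\sum p_l)$ whose residue at each $p_l$ sends $V_j$ into $V_{j-1}$ for all $j$. Following Laumon (\cite{Lau88}), we call $V$ \emph{very stable} if it has no nonzero nilpotent Higgs field. For such $V$, we will see that the cobordism classes in the series
\[
\langle w_1,\dots,w_m\rangle_{g,d}=\sum_{e\in\ZZ^k}\big[Y_{e,V}(w_1,\dots,w_m)\big]\,q_1^{e_1}\cdots q_k^{e_k}
\]
are defined. Let $\Lambda=\LL[[q_1,\dots,q_k]][(q_1\cdots q_k)^{-1}]$, and let $H$ be the free $\Lambda$-module with basis $\{\sigma_w\}_{w\in W}$. Put $\eta_{vv'}=\langle v,v'\rangle_{0,0}$, write $(\eta^{vv'})$ for the inverse matrix, and set $\sigma^v=\sum_{v'}\eta^{vv'}\sigma_{v'}$. Define $F(g|d)_m^{m'}\colon H^{\otimes m}\to H^{\otimes m'}$ by
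\[
\sigma_{w_1}\otimes\dots\otimes\sigma_{w_m}\mapsto\sum_{v_1,\dots,v_{m'}}\langle\underline w,\underline v\rangle_{g,d}\;\sigma^{v_1}\otimes\dots\otimes\sigma^{v_{m'}} .
\]

\begin{main}
\begin{enumerate}[(a)]
\item On every pointed curve and in every degree, the very stable flagged bundles are open and dense in moduli. A flagged bundle is very stable if and only if the schemes $Y_{e,V}(\underline w)$, for all ranks and all $e$ and $\underline w$, are empty or smooth of dimension \eqref{eq:dim}. In that case, if \eqref{eq:dim} is zero, the points of $Y_{e,V}(\underline w)$ are exactly the chains of subbundles whose fibers lie in the given Schubert cells.
\item The series $\langle\underline w\rangle_{g,d}$ lies in $\Lambda$ and does not depend on the field, the pointed curve or the very stable bundle. The matrix $\eta$ is invertible over $\LL[[q]]$, and the $F(g|d)_m^{m'}$ form a weighted TQFT over $\Lambda$.
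\item Its Frobenius algebra, degree-lowering operator and genus-addition operator are given by the explicit formulas of Theorem~\ref{t:algebra} in terms of the universal formal group law.
\item Let $k=1$. Discarding the classes of positive dimension and setting $q=1$ gives Goller's weighted TQFT. Applying the Todd genus in weight zero gives the TQFT of Sinha and Zhang.
\end{enumerate}
\end{main}

The choice of cobordism is optimal in the following sense: a multiplicative invariant built from Hodge and Chern numbers obeys the gluing laws only if it is a genus (Proposition~\ref{p:optimal}).

For $k=1$, solving the theory extends Holla's formula from finite Quot schemes to all of them. Let $f$ be the exponential of the universal formal group law, and let $\ominus$ be its subtraction. For variables $z_a=f(x_a)$ with $1\le a\le r$, put
\[
B_a=z_a^n\prod_{b\ne a}\frac{z_b\ominus z_a}{z_a\ominus z_b},\qquad
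J=\frac{\det(\partial B_a/\partial x_b)}{\prod_{a\ne b}(z_a\ominus z_b)} .
\]

\begin{maincor}
For each set $I=\{\zeta_1,\dots,\zeta_r\}$ of $r$ distinct $n$th roots of $(-1)^{r-1}$, the equations $B_1=\dots=B_r=\tau^n$ have a unique solution $z^I$ in $(\LL\otimes\CC)[[\tau]]$ with $z^I_a=\zeta_a\tau+O(\tau^2)$. For every very stable $V$,
\[
\sum_e\,[Q_{e,V}]\,\tau^{ne}=\sum_I\,(z^I_1\cdots z^I_r)^{-d}\,J(z^I)^{g-1}.
\]
\end{maincor}

\begin{proof}[Sketch of proof of Main Theorem (b)]
We write $[Y_{e,V}(\underline w)]$ as an integral over $Q_{e,V}$ and deform $V$ to a sum of line bundles. Virtual classes enter at this step, although they do not appear in the statement. Torus localization, summed over all $e$, gives a sum over $|W|$ solutions of a system of Bethe equations, in which $g$ and $d$ occur only as exponents. Since $|W|$ is also the rank of $H$, the equivariant gluing laws follow by linear algebra. Poincar\'e duality on $X$ allows us to set the equivariant parameters to zero and shows that $\eta^{-1}$ has no denominators.
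\end{proof}

\subsection*{Related work}
Our localization follows the method of Marian and Oprea (\cite{MO07}) and its extension to chains in \cite{OSX25}. The additional point is that the sum over fixed loci can still be evaluated after inserting an arbitrary multiplicative class of the tangent bundle. Formulas of the same shape occur in \cite{TW09} and \cite{NS15}. For the multiplicative group law, the Bethe equations are known from quantum $K$-theory (\cite{G+23}).

The arguments for smoothness and density in (a) are adaptations of ideas of Laumon (\cite{Lau88}); see also \cite{LN02}. The classes $\sigma_w$ of \S\ref{ss:schubert} are formal group versions of weight functions (compare \cite{RTV15}), and for $k=1$ they are the Kempf--Laksov classes studied in \cite{HM19}.

Generalized cohomology theories have also been applied to spaces of stable maps (\cite{CG06}, \cite{AMS23}, \cite{QGC26}). Those invariants come from different moduli spaces, which in general are neither smooth nor schemes.

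\subsection*{Plan of paper}
\S\ref{s:background} collects background. \S\ref{s:general} proves (a) and converts cobordism classes into integrals. \S\ref{s:split} evaluates the integrals and proves (b). \S\ref{s:explicit} proves (c), (d), the Main Corollary and the optimality statement.

\section{Background on cobordism, TQFTs and Quot schemes}\label{s:background}

\subsection{Complex cobordism}\label{ss:cobordism}

We use the following standard facts (\cite{Qui71}; \cite{BP15}, Appendices D and E). The ring $\LL$ is a polynomial ring over $\ZZ$. Let $f(x)\in\LL_\QQ[[x]]$ be the compositional inverse of $\sum_{j\ge0}[\PP^j]z^{j+1}/(j+1)$. The series defined by $f(x)\ominus f(x')=f(x-x')$ has coefficients in $\LL$. It vanishes on the diagonal, so
\[
z\ominus z'=(z-z')\,\nu(z,z'),\qquad \nu\in\LL[[z,z']],\quad \nu(0,0)=1 .
\]
Note that $\nu(f(x),f(x))=1/f'(x)$.

Let $\Phi$ be the multiplicative characteristic class attached to $x/f(x)$. A smooth projective variety $M$ has class
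\[
[M]=\int_M\Phi(T_M).
\]
Over fields other than $\CC$, we take this as the definition of $[M]\in\LL_\QQ$. Over $\CC$, the Riemann--Roch theorem gives more. If $\alpha$ is a symmetric series over $\LL$ in the $f(x_a)$, where the $x_a$ are Chern roots of vector bundles on $M$, then $\int_M\Phi(T_M)\alpha$ is a pushforward in cobordism, and hence lies in $\LL$.

\subsection{Weighted TQFTs}

A weighted TQFT assigns linear maps to oriented surfaces with boundary whose components carry integer weights. Disjoint union corresponds to tensor product, gluing corresponds to composition with the weights added, and the cylinder of weight zero acts as the identity.

Our series are symmetric in their arguments, and $F(0|0)_1^1$ is the identity by construction. Since circles can be glued one pair at a time, the axioms reduce to the \emph{gluing laws}
\begin{align}
\langle\underline w,\underline w'\rangle_{g_1+g_2,d_1+d_2}&=\sum_{v,v'}\langle\underline w,v\rangle_{g_1,d_1}\,\eta^{vv'}\,\langle v',\underline w'\rangle_{g_2,d_2},\label{eq:glue1}\\
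\langle\underline w\rangle_{g+1,d}&=\sum_{v,v'}\eta^{vv'}\,\langle\underline w,v,v'\rangle_{g,d}.\label{eq:glue2}
\end{align}

\subsection{Integrals on Quot schemes}\label{ss:integrals}

Work over $\CC$. Let $\cE_i$ be the universal bundles on $C\times Q_{e,V}$, and let $\pi$ be the projection along $C$. For every $V$, the scheme $Q_{e,V}$ has a perfect obstruction theory with virtual tangent class
\[
T^\vir=\sum_{i=1}^k\Big(R\pi_*\sHom(\cE_i,\cE_{i+1})-R\pi_*\sHom(\cE_i,\cE_i)\Big).
\]
It is equivariant for automorphisms of $V$ and exists in families of bundles (\cite{MR24}, Theorem 3.2; \cite{OSX25}, \S2).

Introduce $k$ groups of variables $z_{i,a}=f(x_{i,a})$, with $r_i$ variables in the $i$th group. Let $\cR$ be the ring of power series over $\LL$ in the $z_{i,a}$ that are symmetric in each group. Interpreting the $x_{i,a}$ as the Chern roots of $\cE_i(p)^\vee$, define
\[
\langle\alpha\rangle_{g,d}=\sum_eq^e\int_{[Q_{e,V}]^\vir}\Phi(T^\vir)\,\alpha\qquad(\alpha\in\cR),
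\]
and extend linearly to $\cR[[q]]$. The choice of $p\in C$ does not matter. Neither does the choice of $V$, since virtual integrals are deformation invariant (\cite{BF97}) and the stack of bundles of rank $n$ and degree $d$ is connected.

\section{Quot schemes of very stable bundles}\label{s:general}

\subsection{Filtered bundles}

Fix $(C,p_1,\dots,p_m)$. A \emph{filtered bundle} is a vector bundle $E$ with a filtration $0=D_0\subset\dots\subset D_n=E(p_l)$ at each $p_l$, with repetitions allowed. Morphisms preserve the filtrations.

Filtered bundles are the torsion-free objects in the abelian category of parabolic sheaves (\cite{Yok95}, \cite{Hei04}). Near $p_l$, a parabolic sheaf is a sequence $\dots\to E^{j}\to E^{j+1}\to\cdots$ with $E^{j+n}=E^j\otimes\OO(p_l)$. For a filtered bundle, $E^j$ is the preimage of $D_j$ in $E$. This category has $\Ext^2=0$ and satisfies Serre duality
\[
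\Ext^1(E,E')^*=\Hom(E',E\otimes\omega).
\]
For filtered bundles, the right side consists of the maps $E'\to E\otimes K_C(\sum p_l)$ whose residues lower the filtrations by one step. In particular, Higgs fields are maps $V\to V\otimes\omega$.

In this section $\Hom$, $\Ext^1$ and the Euler form $\chi$ refer to this category. The stack of filtered bundles is smooth of dimension $-\chi(E,E)$ at $E$. A point of $Y_{e,V}(\underline w)$ is a chain of injective morphisms $\iota_i\colon E_i\to E_{i+1}$ of filtered bundles of prescribed numerical types. By Riemann--Roch, \eqref{eq:dim} equals
\begin{equation}\label{eq:ed}
\sum_{i=1}^k\big(\chi(E_i,E_{i+1})-\chi(E_i,E_i)\big).
\end{equation}

\subsection{Properties of Quot schemes of very stable bundles}

The next three results prove Main Theorem (a).

\begin{prop}\label{p:smooth}
If $V$ is very stable, then the scheme of chains of filtered subsheaves of $V$ of any fixed numerical types is smooth of dimension \eqref{eq:ed} at each of its points. If $V$ is not very stable, this fails for some $Y_{e,V}(\underline w)$.
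\end{prop}

\begin{proof}
Let $\mathfrak B$ be the smooth stack of tuples $(E_1,\dots,E_k)$. Locally on $\mathfrak B$, represent $\bigoplus_iR\Hom(E_i,E_{i+1})$ by a map of vector bundles $\mathcal G^0\to\mathcal G^1$. The scheme of chains is then open in the zero locus of the induced section of $\mathcal G^1$ on the total space of $\mathcal G^0$. It is smooth of dimension \eqref{eq:ed} at a point exactly when the derivative of this section is surjective there. The cokernel of the derivative is the cokernel of
\[
\bigoplus_{i=1}^k\Ext^1(E_i,E_i)\to\bigoplus_{i=1}^k\Ext^1(E_i,E_{i+1}),\qquad(a_i)\mapsto(\iota_ia_i-a_{i+1}\iota_i),
\]
where $a_{k+1}=0$. Its dual consists of the tuples $\psi_i\colon E_{i+1}\to E_i\otimes\omega$ with $\psi_i\iota_i=\iota_{i-1}\psi_{i-1}$, where $E_0=0$.

Such a tuple is determined by the Higgs field $\psi=\iota_k\psi_k$. This field sends each $E_{i+1}$ into $E_i\otimes\omega$, so it is nilpotent. This proves the first claim.

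Conversely, let $\psi\ne0$ be nilpotent. Give the subbundles $E_i=\ker\psi^i$ the filtrations induced from $V$. They define a point of some $Y_{e,V}(\underline w)$, and the restrictions of $\psi$ form a nonzero tuple $(\psi_i)$.
\end{proof}

\begin{lem}\label{l:dense}
Very stable flagged bundles form a dense open substack of the stack of flagged bundles.
\end{lem}

\begin{proof}
The nilpotent Higgs fields form a cone $\mathfrak N$ over the stack of filtered bundles. The locus where $V$ is not very stable is the image of the projectivization of this cone, so it is closed. Over this locus the fibers of $\mathfrak N$ have positive dimension. It therefore suffices to prove that $\dim\mathfrak N\le-\chi(V,V)$. We do this for all numerical types by induction on the rank, starting from rank zero.

Given $(V,\psi)$, let $N=\ker\psi\neq0$ and $V'=V/N$. Then $V'$ is torsion-free and inherits a nilpotent field, which we write as $\psi'\colon V'\otimes\omega^{-1}\to V'$. Let $N'$, $L$ and $N''$ be the kernel, image and cokernel of $\psi'$. The field $\psi$ is a lift $V'\otimes\omega^{-1}\to V$ of $\psi'$, and it restricts to an injection $j\colon N'\to N$. Stratify $\mathfrak N$ so that these sheaves form flat families of fixed numerical types. We bound the dimension of a stratum in three steps.
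\begin{enumerate}[(1)]
\item The pairs $(V',\psi')$ have dimension at most $-\chi(V',V')$, by induction.
\item For fixed $N'$, the pairs $(N,j)$ have dimension $\chi(N',N)-\chi(N,N)$. This follows from the zero locus argument above, because $\Ext^1(N,N)\to\Ext^1(N',N)$ is surjective.
\item It remains to choose an extension $V$ of $V'$ by $N$ and a lift of $\psi'$ that restricts to $j$. Such a lift is the same as an isomorphism between the restriction of the extension to $L$ and the pushout along $j$ of
\[
0\to N'\to V'\otimes\omega^{-1}\to L\to0 .
\]
These choices form a torsor under the stack of extensions of $N''$ by $N$, which has dimension $-\chi(N'',N)$.
\end{enumerate}
Serre duality gives
\[
\chi(N',N)-\chi(N'',N)=\chi(V'\otimes\omega^{-1},N)-\chi(V',N)=-\chi(N,V')-\chi(V',N).
\]
So the three contributions add up to at most $-\chi(V,V)$.
\end{proof}

\begin{lem}
Suppose $V$ is very stable and \eqref{eq:dim} is zero. Then at every point of $Y_{e,V}(\underline w)$, the $E_i$ are subbundles and $D_{i,j}=E_i(p_l)\cap V_j$.
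\end{lem}

\begin{proof}
It suffices to show that the parabolic sheaves $E_{i+1}/E_i$ are torsion-free. If not, take the least $i$ for which $E_{i+1}/E_i$ has torsion $T\ne0$, and let $N$ be the torsion-free quotient. Replace $E_i$ by the preimage of $T$. This lowers \eqref{eq:ed} by
\[
\chi(E_i/E_{i-1},T)-\chi(T,N).
\]
The first term is nonnegative because $E_i/E_{i-1}$ is torsion-free. We claim that each point in the support of $T$ contributes positively to $-\chi(T,N)$. This is clear at an unmarked point.

At $p_l$, let $\ell_j$ be the length of $T^j$, and let $n_j$ be the length of $N^j/N^{j-1}$, for $j\in\ZZ/n$. The contribution is $\sum_j\ell_jn_{j+1}$. Since $I_i\subset I_{i+1}$, additivity of degrees gives $n_{j+1}+\ell_{j+1}-\ell_j\ge0$. If $\ell_j>\ell_{j+1}$ for some $j$, then $\ell_jn_{j+1}>0$. Otherwise $\ell_j$ is constant, and the sum is $\ell_0\operatorname{rk}N>0$.

Thus the new chain has negative expected dimension, contradicting Proposition~\ref{p:smooth}.
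\end{proof}

\begin{lem}\label{l:lift}
Every series $\langle\underline w\rangle_{g,d}$ defined by a very stable flagged bundle equals one defined over $\CC$.
\end{lem}

\begin{proof}
Pointed curves and flagged bundles are unobstructed, so in positive characteristic the data lift to the Witt vectors. The geometric generic fiber is very stable, because the projectivized nilpotent cone is proper and has empty special fiber. The zero locus description in Proposition~\ref{p:smooth} shows that the relative scheme $Y_{e,V}(\underline w)$ is smooth over the base along its special fiber. Being projective, it is smooth everywhere, so its two fibers have the same Chern numbers.

In characteristic zero, the data descend to a finitely generated field, which embeds in $\CC$.
\end{proof}

From now on we work over $\CC$.

\subsection{Schubert classes}\label{ss:schubert}

Whenever $w\in W$ is fixed, we label the variables of the $i$th group by the elements of $I_i$. Put $z_{k+1,b}=0$ for $1\le b\le n$, and define
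\[
\sigma_w=\sum_{S_{r_1}\times\dots\times S_{r_k}}\ \prod_{i=1}^k\frac{\prod_{a\in I_i,\ b\in I_{i+1},\ a<b}\,(z_{i,a}\ominus z_{i+1,b})}{\prod_{a,b\in I_i,\ a<b}\,(z_{i,a}\ominus z_{i,b})},
\]
where the sum is over permutations of the variables within each group. This is the antisymmetrization of a series over $\LL$, divided by a product of Vandermonde determinants. Hence $\sigma_w\in\cR$.

\begin{lem}\label{l:classes}
We have $\langle w_1,\dots,w_m\rangle_{g,d}=\langle\sigma_{w_1}\cdots\sigma_{w_m}\rangle_{g,d}$. For every $\alpha\in\cR$, we have $\langle\alpha\rangle_{g,d}\in\Lambda$ and $\langle\alpha\rangle_{0,0}\in\LL[[q]]$.
\end{lem}

\begin{proof}
A very stable flagged bundle remains very stable when its flags are forgotten. So $Q_{e,V}$ is smooth of the expected dimension, and its virtual class and virtual tangent class are the usual ones.

Let $\mathrm{Fl}\to Q_{e,V}$ be the bundle of complete flags in all the $\cE_i(p_l)$. Inside it, $Y_{e,V}(\underline w)$ is the zero locus of a section of the bundle $\mathcal N$ of maps $\cE_i(p_l)\to\cE_{i+1}(p_l)$ modulo filtered maps. It is smooth of the expected codimension, so
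\[
[Y_{e,V}(\underline w)]=\int_{\mathrm{Fl}}\Phi(T_{\mathrm{Fl}})\,c_{\mathrm{top}}(\mathcal N)/\Phi(\mathcal N).
\]
At each $p_l$, the Chern roots of $\mathcal N$ are the $x_{i,a}-x_{i+1,b}$ with $a<b$. Those of the relative tangent bundle are the $x_{i,a}-x_{i,b}$ with $a<b$. Pushing forward to $Q_{e,V}$ divides by the latter roots and symmetrizes, which gives the first claim.

Integrality follows from \S\ref{ss:cobordism}. The exponents $e_i$ are bounded below because the degrees of subsheaves of $V$ are bounded above. For $V=\OO_{\PP^1}^n$ they are nonnegative.
\end{proof}

\begin{lem}\label{l:gram}
The matrix $\eta$ is invertible over $\LL[[q]]$.
\end{lem}

\begin{proof}
Take $V=\OO_{\PP^1}^n$, so that $Q_{0,V}=X$. The constant term of $\eta_{vv'}$ is $\int_X\Phi(T_X)\sigma_v\sigma_{v'}$.

The class $\sigma_v$ has no terms of codimension less than $|v|$. With one flag, $V$ is very stable, and the term of codimension $|v|$ is the pushforward of the fundamental class of $Y_{0,V}(v)$. This smooth scheme maps into the Schubert variety of $v$, bijectively over the open cell. So that term is the usual Schubert class.

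The constant term of $\eta_{vv'}$ therefore vanishes if $|v|+|v'|>\dim X$, and equals the Poincar\'e pairing if $|v|+|v'|=\dim X$. Hence $\det\eta$ has constant term $\pm1$.
\end{proof}

\section{Quot schemes of split bundles}\label{s:split}

Let $V=M_1\oplus\dots\oplus M_n$, where $M_1$ is a line bundle of degree $d$ and the other $M_b$ are trivial. The torus $\TT=(\CC^*)^n$ scales the summands. Let $t_b$ be the weight of $M_b(p)^\vee$. In equivariant formulas we put $x_{k+1,b}=t_b$ and $z_{k+1,b}=f(t_b)$.

For $\alpha\in\LL_\QQ[[x,t,q]]$ symmetric in each of the $k$ groups of variables, let $\langle\alpha\rangle^\TT_{g,d}$ be the equivariant version of the series in \S\ref{ss:integrals}. Its coefficients lie in $\LL_\QQ[[t]]$, and setting $t=0$ recovers the nonequivariant series.

\subsection{The Bethe equations}\label{ss:bethe}

Let $\mu$ range over the indices $(i,a)$ with $1\le i\le k$. Let $\lambda$ range over the following linear forms, with signs $\epsilon_\lambda$:
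\[
\lambda=x_{i,a}-x_{i+1,b}\quad(\epsilon_\lambda=1),\qquad\qquad
\lambda=x_{i,a}-x_{i,b},\ a\ne b\quad(\epsilon_\lambda=-1).
\]
Put $B_\mu=\prod_\lambda f(\lambda)^{\epsilon_\lambda\,\partial\lambda/\partial x_\mu}$. Explicitly,
\begin{equation}\label{eq:B}
B_{i,a}=\frac{\prod_b(z_{i,a}\ominus z_{i+1,b})}{\prod_b(z_{i-1,b}\ominus z_{i,a})}\ \prod_{b\ne a}\frac{z_{i,b}\ominus z_{i,a}}{z_{i,a}\ominus z_{i,b}} .
\end{equation}
The \emph{Bethe equations} are $B_{i,a}=q_i$. We also put
\[
\Delta=\prod_\lambda f(\lambda)^{\epsilon_\lambda},\qquad
J=\Delta\det\Big(\frac{\partial\log B_\mu}{\partial x_{\mu'}}\Big),\qquad
S=\prod_af(x_{k,a}-t_1).
\]
For $k=1$ and $t=0$, these $B_a$ and $J$ agree with those of the introduction, since $\prod_aB_a=\prod_az_a^n$.

Each $w\in W$ determines a solution. Let $K$ be the fraction field of $\LL_\QQ[[t]]$. Label the variables by $w$, and use the coordinates
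\[
u_{i,a}=x_{i,a}-x_{i+1,a}\quad(a\in I_i),\qquad\text{so that}\qquad x_{i,a}=t_a+\sum_{j=i}^ku_{j,a}.
\]
Each $\lambda$ is either one of the $u_\mu$, or has the form $t_a-t_b+(\text{linear in }u)$ with $a\ne b$. In the second case $f(\lambda)$ is a unit of $K[[u]]$. Define
\[
b_{j,a}=\prod_{i\le j,\ a\in I_i}B_{i,a}=\prod_\lambda f(\lambda)^{\epsilon_\lambda\,\partial\lambda/\partial u_{j,a}},\qquad
\tilde q_{j,a}=\prod_{i\le j,\ a\in I_i}q_i .
\]
Then $b_\mu$ is $u_\mu$ times a unit, so $K[[u]]=K[[b]]$. The substitution $b_\mu\mapsto\tilde q_\mu$ defines a homomorphism
\[
K[[u]][u^{-1}]\to K[[q]][q^{-1}],\qquad G\mapsto G(w),
\]
with $B_{i,a}(w)=q_i$. We extend it $q$-linearly.

The changes from $x$ to $u$ and from $\log B$ to $\log b$ are unitriangular. So $J=\Delta\det(\partial\log b_\mu/\partial u_{\mu'})$. Since $\Delta$ is $\prod_\mu u_\mu$ times a unit, $J$ is a unit of $K[[u]]$. Thus $J(w)$ is invertible. So is $S(w)$, because $S$ is a monomial in $u$ times a unit.

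\subsection{A Vafa--Intriligator formula in cobordism}

\begin{thm}\label{t:VI}
For all $g\ge0$, all $d\in\ZZ$ and all $\alpha$ as above,
\[
\langle\alpha\rangle^\TT_{g,d}=\sum_{w\in W}\alpha(w)\,J(w)^{g-1}\,S(w)^{-d}.
\]
\end{thm}

\begin{proof}
By linearity we may assume that $\alpha$ does not involve $q$.

\emph{Step 1: the fixed loci.} A family of chains is $\TT$-fixed exactly when it is graded. This means that for some $w$,
\[
E_i=\bigoplus_{a\in I_i}L_{i,a},\qquad L_{k+1,a}=M_a,\qquad L_{i,a}=L_{i+1,a}(-\Gamma_{i,a}),
\]
with effective divisors $\Gamma_\mu$. So the fixed scheme is the disjoint union of the products of symmetric powers $Z=\prod_\mu C^{(\delta_\mu)}$, over all $w$ and all $\delta_\mu\ge0$. On $Z$, the variable $x_{i,a}$ is $c_1^\TT(L_{i,a}(p)^\vee)$, and $u_\mu$ is the class of the divisor $p+C^{(\delta_\mu-1)}$. For $i\le k+1$, put
\[
e^0_{i,a}=-\deg M_a,\qquad e_{i,a}=-\deg L_{i,a}=e^0_{i,a}+\sum_{j=i}^k\delta_{j,a}.
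\]

The form $\lambda=x_{i,a}-x_{i',b}$ corresponds to the line bundle $\cL_\lambda=\sHom(L_{i,a},L_{i',b})$ on $C\times Z$, which has degree $\lambda(e):=e_{i,a}-e_{i',b}$ along $C$. We have
\[
T^\vir|_Z=\sum_\lambda\epsilon_\lambda R\pi_*\cL_\lambda-\sum_\mu R\pi_*\OO .
\]
The fixed part is $\sum_\mu(R\pi_*\OO(\Gamma_\mu)-R\pi_*\OO)=T_Z$, so $Z$ carries its usual fundamental class. By virtual localization (\cite{GP99}), $Z$ contributes $q^e$ times
\begin{equation}\label{eq:contribution}
\int_Z\alpha\ \prod_\mu\Phi(R\pi_*\cL_{u_\mu})\prod_{\lambda\notin\{u_\mu\}}f(R\pi_*\cL_\lambda)^{-\epsilon_\lambda}.
\end{equation}
Here a series applied to a $K$-theory class means the product of its values on the equivariant Chern roots.

\emph{Step 2: the characteristic classes.} We use the standard description of the universal divisor (\cite{ACGH85}, VIII.2). Choose a symplectic basis of $H^1(C)$, and let $\xi_{\mu,1},\dots,\xi_{\mu,2g}$ be the corresponding classes on the $\mu$th copy of $\Jac C$. Put
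\[
\theta_{\mu\mu'}=\sum_{j=1}^g\xi_{\mu,j}\,\xi_{\mu',j+g},\qquad
\theta_\lambda=\sum_{\mu,\mu'}\frac{\partial\lambda}{\partial u_\mu}\frac{\partial\lambda}{\partial u_{\mu'}}\,\theta_{\mu\mu'},
\]
and pull these back to $Z$. Then $c_1^\TT(\cL_\lambda)=\lambda+\gamma_\lambda+\lambda(e)[p]$, where $\gamma_\lambda\in H^1(C)\otimes H^1(Z)$ satisfies $\gamma_\lambda^2=-2\theta_\lambda[p]$. Grothendieck--Riemann--Roch gives
\[
\operatorname{ch}(R\pi_*\cL_\lambda)=\exp(\lambda)\,\big(\lambda(e)+1-g-\theta_\lambda\big).
\]
Taking logarithms, we find that for any series $G$ with $G(\lambda)$ invertible,
\begin{equation}\label{eq:mult}
G(R\pi_*\cL_\lambda)=G(\lambda)^{\lambda(e)+1-g}\exp\Big(-\theta_\lambda\frac{G'(\lambda)}{G(\lambda)}\Big).
\end{equation}
We apply this with $G=f$ to the moving terms of \eqref{eq:contribution}, and with $G(x)=x/f(x)$ to the fixed terms.

\emph{Step 3: a residue.} For $j\le g$, the class $u^{\delta-j}$ on $C^{(\delta)}$ pushes forward to $\theta^{g-j}/(g-j)!$ on $\Jac C$, by Poincar\'e's formula. Hence, for a power series $G(u)$ with coefficients in $H^*(\Jac C)$,
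\[
\int_{C^{(\delta)}}G(u)=\Res_{u}\ u^{g-1-\delta}\int_{\Jac C}G(u)\exp(\theta/u).
\]
Apply this to each factor of $Z$. By \eqref{eq:mult},
\[
u_\mu^{g-1-\delta_\mu}\exp\Big(\frac{\theta_{\mu\mu}}{u_\mu}\Big)\,\Phi(R\pi_*\cL_{u_\mu})=f(u_\mu)^{-(\delta_\mu+1-g)}\exp\Big(\theta_{\mu\mu}\frac{f'(u_\mu)}{f(u_\mu)}\Big).
\]
So the fixed terms take the same form as the moving ones, and \eqref{eq:contribution} equals
\[
\Res_u\ \alpha\prod_\lambda f(\lambda)^{-\epsilon_\lambda(\lambda(e)+1-g)}\int_{\prod_\mu\Jac C}\exp\Big(\sum_\lambda\epsilon_\lambda\frac{f'(\lambda)}{f(\lambda)}\theta_\lambda\Big),
\]
where $\Res_u$ extracts the coefficient of $\prod_\mu u_\mu^{-1}$.

The exponent is $\sum_{\mu,\mu'}(\partial\log b_\mu/\partial u_{\mu'})\,\theta_{\mu\mu'}$. For each $j\le g$, the coefficient of $\prod_\mu\xi_{\mu,j}\xi_{\mu,j+g}$ in $\exp(\sum a_{\mu\mu'}\xi_{\mu,j}\xi_{\mu',j+g})$ is $\det(a_{\mu\mu'})$. The integral is therefore $\det(\partial\log b_\mu/\partial u_{\mu'})^g$. Since $\lambda(e)=\lambda(e^0)+\sum_\mu\delta_\mu\,\partial\lambda/\partial u_\mu$, we find that \eqref{eq:contribution} equals
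\begin{equation}\label{eq:residue}
\Res_u\ G_w\prod_\mu b_\mu^{-\delta_\mu-1}\det\Big(\frac{\partial b_\mu}{\partial u_{\mu'}}\Big),
\end{equation}
where
\[
G_w=\alpha J^{g-1}\prod_\lambda f(\lambda)^{-\epsilon_\lambda\lambda(e^0)}=\alpha J^{g-1}S^{-d}\prod_\mu B_\mu^{-e^0_\mu}.
\]
The first expression shows that $G_w\in K[[u]]$, because $\lambda(e^0)=0$ when $\lambda=u_\mu$.

\emph{Step 4: the sum over degrees.} By the change of variables formula for formal residues (\cite{Ges87}), \eqref{eq:residue} is the coefficient of $\prod_\mu b_\mu^{\delta_\mu}$ in $G_w\in K[[b]]$. Moreover,
\[
q^e=\prod_{(i,a)}q_i^{e^0_{i,a}}\prod_\mu\tilde q_\mu^{\,\delta_\mu}.
\]
Summing over $\delta$ thus gives $\prod_{(i,a)} q_i^{e^0_{i,a}}\cdot G_w(w)$. Since $B_{i,a}(w)=q_i$, this equals $\alpha(w)J(w)^{g-1}S(w)^{-d}$.
\end{proof}

\subsection{Proof of Main Theorem (b)}

The right side of Theorem~\ref{t:VI} depends on $C$ only through $g$. Together with Lemmas~\ref{l:lift}, \ref{l:classes} and \ref{l:gram}, this proves everything except the gluing laws.

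The matrix $\eta_\TT=(\langle\sigma_v\sigma_{v'}\rangle^\TT_{0,0})$ has entries in $\LL_\QQ[[t,q]]$ and reduces to $\eta$ at $t=0$. It is therefore invertible over this ring. Let $M$ be the square matrix with entries $M_{vw}=\sigma_v(w)$. Theorem~\ref{t:VI} says that
\[
\eta_\TT=M\diag(J(w)^{-1})M^{\mathsf T}.
\]
Hence $M$ is invertible over $K[[q]]$, and $M^{\mathsf T}\eta_\TT^{-1}M=\diag(J(w))$. In other words,
\[
\sum_{v,v'}\sigma_v(w)\,\eta_\TT^{vv'}\,\sigma_{v'}(w')=
\begin{cases}J(w)&\text{if }w=w';\\0&\text{otherwise.}\end{cases}
\]
Applying Theorem~\ref{t:VI} again, we get for all $\alpha$ and $\beta$
\begin{align*}
\sum_{v,v'}\langle\alpha\sigma_v\rangle^\TT_{g_1,d_1}\eta_\TT^{vv'}\langle\sigma_{v'}\beta\rangle^\TT_{g_2,d_2}
&=\sum_w\big(\alpha\beta J^{g_1+g_2-1}S^{-d_1-d_2}\big)(w)
=\langle\alpha\beta\rangle^\TT_{g_1+g_2,d_1+d_2},\\
\sum_{v,v'}\eta_\TT^{vv'}\langle\alpha\sigma_v\sigma_{v'}\rangle^\TT_{g,d}
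&=\sum_w\big(\alpha J^gS^{-d}\big)(w)=\langle\alpha\rangle^\TT_{g+1,d}.
\end{align*}
Every bracket and every $\eta_\TT^{vv'}$ lies in $\LL_\QQ[[t,q]][q^{-1}]$, so we may set $t=0$ in the outer expressions. Taking $\alpha$ and $\beta$ to be products of classes $\sigma_w$ gives \eqref{eq:glue1} and \eqref{eq:glue2}. These identities hold in $\Lambda$ because $\LL$ is torsion-free. \qed

\section{Explicit description of the weighted TQFT}\label{s:explicit}

\subsection{The Frobenius algebra}

Let $P_i(z)=\prod_a(z-z_{i,a})$, so that $P_0=1$ and $P_{k+1}=z^n$. For $1\le i\le k$, write
\[
P_i(z)=z^{r_i}-\sum_{j=0}^{r_i-1}c_{i,j}z^j .
\]
Then $\cR$ is the power series ring over $\LL$ in the $c_{i,j}$. Define
\begin{gather*}
U_i(z)=\frac{\prod_b\nu(z_{i-1,b},z)}{\prod_b\nu(z,z_{i+1,b})}\ \prod_b\frac{\nu(z,z_{i,b})}{\nu(z_{i,b},z)},\\
R_i(z)=P_{i+1}(z)+(-1)^{r_i-r_{i-1}}q_i\,U_i(z)P_{i-1}(z).
\end{gather*}
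Let $\sum_{j=0}^{r_i-1}\rho_{i,j}z^j$ be the remainder of $R_i(z)$ under Weierstrass division by $P_i(z)$. Its coefficients $\rho_{i,j}$ lie in $\cR[[q]]$.

\begin{thm}[Concrete description of the TQFT]\label{t:algebra}
Let $A=\cR[[q]]/(\rho_{i,j})$.
\begin{enumerate}[(a)]
\item The $\sigma_w$ form a basis of $A$ over $\LL[[q]]$. Under the identification $H=A\otimes\Lambda$, the map $F(0|0)_2^1$ is the multiplication of $A$, and the pairing $F(0|0)_2^0$ is $\langle\alpha\beta\rangle_{0,0}$.
\item The degree-lowering operator $F(0|{-}1)_1^1$ is multiplication by $S=\prod_az_{k,a}$, and $S^n=\prod_iq_i^{r_i}$.
\item The genus-addition operator $F(1|0)_1^1$ is multiplication by
\[
h=\det\Big(\frac{\partial\rho_{i,j}}{\partial c_{i',j'}}\Big)\prod_{i=1}^k\frac{\prod_{a,b}\nu(z_{i,a},z_{i+1,b})}{\prod_{a,b}\nu(z_{i,a},z_{i,b})}.
\]
\item For $g\ge1$, we have $\langle\alpha\rangle_{g,d}=\Tr_H(\alpha\,h^{g-1}S^{-d})$.
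\end{enumerate}
\end{thm}

\begin{proof}
First read all the definitions equivariantly, with $z_{k+1,b}=f(t_b)$. From \eqref{eq:B},
\begin{equation}\label{eq:rho}
\sum_j\rho_{i,j}\,z_{i,a}^j=R_i(z_{i,a})=P_{i+1}(z_{i,a})\Big(1-\frac{q_i}{B_{i,a}}\Big).
\end{equation}
Consider any solution of the Bethe equations, with values in a field, at which no $f(\lambda)$ vanishes. The $z_{i,a}$ are distinct for each $i$, so all $\rho_{i,j}$ vanish there. Differentiate \eqref{eq:rho} and the identity $P_i(z_{i,a})=0$ with respect to the variables $x_\mu$. At the solution, this gives
\begin{align*}
\sum_jz_{i,a}^j\,d\rho_{i,j}&=P_{i+1}(z_{i,a})\,d\log B_{i,a},\\
\sum_jz_{i,a}^j\,dc_{i,j}&=P_i'(z_{i,a})f'(x_{i,a})\,dx_{i,a}.
\end{align*}
The same invertible block Vandermonde matrix appears on both left sides, so
\[
\det\Big(\frac{\partial\rho}{\partial c}\Big)=\det\Big(\frac{\partial\log B}{\partial x}\Big)\prod_{i,a}\frac{P_{i+1}(z_{i,a})}{P_i'(z_{i,a})f'(x_{i,a})}.
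\]
Multiply by the product of the $\nu$'s in (c), and use $\nu(f(x),f(x))=1/f'(x)$. We conclude that
\begin{equation}\label{eq:atsolution}
\rho_{i,j}=0\quad\text{and}\quad h=J\qquad\text{at every such solution.}
\end{equation}
Multiplying all the Bethe equations together also gives $\prod_{a,b}f(x_{k,a}-t_b)=\prod_iq_i^{r_i}$.

Apply these facts to the solutions of \S\ref{ss:bethe}, use Theorem~\ref{t:VI}, and set $t=0$. For all $\alpha\in\cR[[q]]$, we obtain
\begin{equation}\label{eq:rules}
\begin{aligned}
\langle\alpha\rho_{i,j}\rangle_{g,d}&=0,&\langle\alpha h\rangle_{g,d}&=\langle\alpha\rangle_{g+1,d},\\
\langle\alpha S\rangle_{g,d}&=\langle\alpha\rangle_{g,d-1},\qquad&\langle\alpha S^n\rangle_{g,d}&=\textstyle\prod_iq_i^{r_i}\,\langle\alpha\rangle_{g,d}.
\end{aligned}
\end{equation}
In particular, $\alpha\mapsto(\langle\alpha\sigma_v\rangle_{0,0})_v$ defines a map $A\to\LL[[q]]^W$. By Lemma~\ref{l:gram}, it sends the $\sigma_w$ to a basis.

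Modulo $(q_1,\dots,q_k)$, the relations say that each $P_i$ divides $P_{i+1}$. This is Borel's presentation of $H^*(X,\ZZ)\otimes\LL$, which is free of rank $|W|$. Since $\cR[[q]]$ is $q$-adically complete and there are finitely many relations, successive approximation shows that $A$ is generated by $|W|$ elements over $\LL[[q]]$. The resulting composite $\LL[[q]]^W\to A\to\LL[[q]]^W$ is surjective, hence bijective. So both maps are bijective, and the $\sigma_w$ form a basis of $A$.

The rest of (a) follows from Lemma~\ref{l:classes}. Since the pairing is perfect, \eqref{eq:rules} gives (b) and (c). Finally, \eqref{eq:glue2} gives
\[
\langle\beta\rangle_{1,0}=\sum_v\langle\beta\sigma_v\sigma^v\rangle_{0,0}=\Tr_H(\beta),
\]
which together with \eqref{eq:rules} proves (d).
\end{proof}

\subsection{The cohomological and $K$-theoretic TQFTs}

\begin{proof}[Proof of Main Theorem (d)]
Let $k=1$. Write $I_1=\{j_1<\dots<j_r\}$, and define a partition $\vec a$ by $a_i=s+i-j_i$. Then
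\[
\sigma_w=\sum_{S_r}\frac{\prod_iz_i^{a_i+r-i}}{\prod_{i<j}(z_i\ominus z_j)}.
\]

Discarding the classes of positive dimension gives $f(x)=x$ and $\Phi=1$. Then $\sigma_w$ is the Schur polynomial of $\vec a$, which is the class $\bar\sigma_{\vec a}$ of \cite{Gol17} by the Kempf--Laksov formula. A very general bundle is very stable, so Lemma~\ref{l:classes} identifies our series at $q=1$ with Goller's intersection numbers. Two-point numbers on $\PP^1$ vanish in positive degree (\cite{Gol17}, \S2.1). So $\eta$ is the Poincar\'e pairing, and the maps of the two theories agree.

The Todd genus gives $f(x)=1-\exp(-x)$ and $z\ominus z'=(z-z')/(1-z')$. Then
\[
\sigma_w=\frac{\det\big(z_j^{a_i+r-i}(1-z_j)^{i-1}\big)}{\prod_{i<j}(z_i-z_j)}
\]
is the Grothendieck polynomial of $\vec a$, which is the Chern character of the class $\widetilde\OO_{\vec a}$ of \cite{SZ24a}. Compute $\langle\sigma_{w_1}\cdots\sigma_{w_m}\rangle_{g,0}$ using the trivial bundle. By virtual Riemann--Roch (\cite{FG10}), it is the series of virtual Euler characteristics of the product of these classes. These series determine the TQFT of \cite{SZ24a}.
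\end{proof}

For general $k$, the Todd specializations of Theorems~\ref{t:VI} and \ref{t:algebra}(d) give $K$-theoretic analogs of the formula of \cite{OSX25}.

\subsection{Cobordism classes of all Quot schemes}

\begin{proof}[Proof of the Main Corollary]
Put $z_a=\tau y_a$. The equations become
\[
y_a^n\big((-1)^{r-1}+O(\tau)\big)=1,
\]
so Hensel's lemma gives the unique solution $z^I$. No $f(\lambda)$ vanishes at $z^I$. By \eqref{eq:atsolution}, evaluation at $z^I$ and $q=\tau^n$ is a homomorphism from $A$ to the fraction field $\Omega$ of $(\LL\otimes\CC)[[\tau]]$. It sends $h$ to
\[
J(z^I)=\frac{n^r\prod_a\zeta_a^{n-1}}{\prod_{a\ne b}(\zeta_a-\zeta_b)}\,\tau^{rs}+\cdots\ne0 .
\]
These $\binom nr=|W|$ homomorphisms are distinct, so they identify $A\otimes\Omega$ with a product of copies of $\Omega$. The formula for $g\ge1$ now follows from Theorem~\ref{t:algebra}(d). Since $h$ is invertible in $A\otimes\Omega$, the identity $\langle1\rangle_{0,d}=\langle h^{-1}\rangle_{1,d}$ gives the case $g=0$.
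\end{proof}

The same proof computes $\sum_e[Y_{e,V}(\underline w)]\tau^{ne}$, by inserting $\prod_l\sigma_{w_l}(z^I)$ in the sum.

\begin{ex}[Finite Quot schemes]
If $Q_{e,V}$ has expected dimension zero, only the leading terms contribute, and
\[
\#Q_{e,V}=\sum_I\Big(\prod_a\zeta_a\Big)^{-d}\bigg(\frac{n^r\prod_a\zeta_a^{n-1}}{\prod_{a\ne b}(\zeta_a-\zeta_b)}\bigg)^{g-1}.
\]
This is Holla's count, now valid for every very stable bundle in every characteristic. (In the Main Corollary of \cite{Gol17}, the power of $\sigma_{1^r}$ should be read as standing outside the $(g-1)$th power.)
\end{ex}

\begin{ex}[Odd genera]
For the signature, the $\hat A$-genus and Ochanine's elliptic genus, $f$ is odd. Then $B_a=(-1)^{r-1}z_a^n$, so $z^I_a=\zeta_a\tau$ exactly, and
\[
J=\frac{n^r\prod_az_a^{n-1}f'(x_a)}{\prod_{a\ne b}f(x_a-x_b)}.
\]
\end{ex}

\begin{ex}[Genus one]
Let $g=1$, with arbitrary ranks. By Theorem~\ref{t:algebra}, $\sum_e[Q_{e,V}]q^e=\Tr_H(S^{-d})$. Every eigenvalue of $S$ is an $n$th root of $\prod_iq_i^{r_i}$, so the trace is a constant multiple of $\prod_iq_i^{-dr_i/n}$. The expected dimension is zero when $e_i=-dr_i/n$. Hence every positive-dimensional hyperquot scheme of a very stable bundle on an elliptic curve has all of its Chern numbers equal to zero.
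\end{ex}

\subsection{Hodge numbers add nothing}

\begin{prop}\label{p:optimal}
Let $\varphi$ be an invariant of smooth complex projective varieties with values in a $\QQ$-algebra $R$. Suppose that $\varphi$ is multiplicative, that $\varphi(\mathrm{pt})=1$, and that in each dimension $\varphi$ is an $R$-linear combination of Hodge and Chern numbers. Then the series $\sum_e\varphi(Y_{e,V}(\underline w))q^e$ satisfy the gluing laws for all ranks if and only if $\varphi$ is a genus.
\end{prop}

\begin{proof}
Genera satisfy the laws by the Main Theorem. Conversely, suppose the laws hold for $k=1$ and $r=s=1$. Let $\varphi_0$ be the genus that agrees with $\varphi$ on projective spaces. In genus zero, each $Y_{e,V}(\underline w)$ is the projectivization of a subspace of $H^0(V(e))$. So $\varphi$ and $\varphi_0$ give the same series in genus zero, and by \eqref{eq:glue2} also in genus one.

Let $V$ be very stable of rank $2$ and degree $1$ on an elliptic curve $C$. It is indecomposable, hence stable, so $h^0(V\otimes L^{-1})=1$ for each line bundle $L$ of degree zero. Thus $Q_{0,V}\cong C$, and $\varphi(C)=\varphi_0(C)=0$.

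Now let $M$ be a rational combination of varieties of one dimension whose Chern numbers vanish. Its $\chi_y$-genus vanishes by Riemann--Roch. Kotschick and Schreieder proved that the graded ring of Hodge polynomials is generated by projective varieties, and that the kernel of $\chi_y$ on it is generated by an elliptic curve (\cite{KS13}, \S3). So $M$ has the same Hodge numbers as $C\times M'$ for some rational combination $M'$ of varieties. The Chern numbers of $C\times M'$ also vanish. Therefore $\varphi(M)=\varphi(C)\varphi(M')=0$, and $\varphi$ factors through $\LL$.
\end{proof}

\end{document}
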